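\documentclass{amsart}
\usepackage{amssymb}

\title[Transit orbits far from the critical energy level]{Transit orbits far from the critical energy level in the three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}

\newcounter{newcounter}[section]
\numberwithin{equation}{section}
\numberwithin{newcounter}{section}
\newtheorem{definition}[newcounter]{Definition}
\newtheorem{prop}[newcounter]{Proposition}
\newtheorem{remark}[newcounter]{Remark}
\newtheorem{theo}[newcounter]{Theorem}

\begin{document}

\begin{abstract}
We study the flow of the planar circular restricted three-body problem through the neck at the first Lagrange point. For every mass ratio, and every Jacobi constant for which Hill's region is a barbell, we find solutions that cross the whole strip between the primaries, in both directions. We also bound their flux from below. This answers a question of Moeckel. A similar statement holds for all the remaining energies at which the neck exists. It also holds in the planar problem with three positive masses, for the neck at the Euler configuration with the lightest body in the middle. The proof compares the areas of the two halves of a separating $2$-sphere, weighted by a momentum which is monotone on each side of the sphere. It is not perturbative and uses no numerical computation.
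\end{abstract}

\subjclass[2020]{(Primary) 70F07 (Secondary) 37J46 37N05}
\keywords{Three-body problem, transit orbits, Hill's region, flux, Hill stability}

\maketitle

\tableofcontents

\section{Introduction}\label{sec_intro}

When the energy of the restricted three-body problem passes its first critical value, the regions of possible motion around the two primaries become joined by a neck. This removes the topological obstruction to travelling from one primary to the other. It does not show that any solution makes the trip, since an invariant set inside the neck could still separate the two sides.

Close to the critical value the matter was settled by Conley \cite{Con}. There the neck is governed by a saddle-center equilibrium point. It contains a hyperbolic periodic orbit, the Lyapunov orbit, whose invariant manifolds enclose tubes of \emph{transit orbits}. The global dynamics at such energies was studied by McGehee \cite{McG}. More recently Liu and Salom\~ao used finite energy foliations for mass ratios close to $1/2$ \cite{LS1}, and described the first two necks for small mass ratios \cite{LS2}.

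Much less is known far from the critical value. At the 2003 AIM workshop on variational methods in celestial mechanics, Moeckel asked the following \cite[Problem 2]{AIM}.

\medskip
\noindent{\it ``For Jacobi constants such that the Hill's region looks like a barbell, do transit orbits always exist?''}
\medskip

\noindent
He gave a sufficient condition in \cite{Moe}, based on isolating blocks and the Maupertuis principle. Kurokawa and Shibayama \cite{KS} gave another one, based on the Lagrangian action. These conditions were checked for particular values of the parameters. To our knowledge the question has remained open. In this paper we answer it in the affirmative for every mass ratio.

Our proof is related to the work of de Paulo and Salom\~ao \cite{dPS} on levels close to a saddle-center. In Moser's coordinates $(q_1,q_2,p_1,p_2)$, they cut the neck along the $2$-sphere $\{q_1+p_1=0\}$, and two features of their argument have analogues in ours. The first is the function $p_1-q_1$. Its derivative along the flow is a positive multiple of $q_1+p_1$, so it decreases on one side of the sphere and increases on the other. In \cite[\S 3]{dPS} it serves to glue Liouville vector fields across the neck. The second, which we adapt, is the count of areas that produces a homoclinic orbit in \cite[\S 2]{dPS}: the flow carries area from one hemisphere to the other, and only a finite amount is available.

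Far from the critical value we have no normal form and no Lyapunov orbit to rely on. However, the function $p_1-q_1$ has an exact global counterpart. In rotating coordinates it is $F=\dot x-2y$, whose derivative along the flow depends only on the position. We show that this derivative vanishes on a single $2$-sphere across the neck. An orbit has a local minimum of $F$ when it crosses the sphere in one direction, and a local maximum when it crosses in the other. If the orbit is not a transit orbit, then its crossings come in consecutive pairs, and in each pair the minimum is below the maximum. On the other hand, a direct integration shows that on average the minima are \emph{above} the maxima. Hence a definite amount of area belongs to transit orbits.

The individual ingredients are classical. The companion $\dot y+2x$ of $F$ appears in Birkhoff's shooting argument \cite{Bir}. Measuring transport by the flux through a dividing surface is standard in transition state theory, see \cite{Mac}. The integral that we compute is the pressure term in the momentum equation of stellar dynamics, see \cite{BT}.

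In \S\ref{sec_restricted} and \S\ref{sec_flux} we fix the notation, and in \S\ref{sec_main} we state the main theorem. The case of three positive masses is presented in \S\ref{sec_three}. In Section \ref{sec_proof} all the theorems are reduced to Propositions \ref{prop1}, \ref{prop2} and \ref{prop3}, which are proved in Sections \ref{sec_p1}, \ref{sec_p2} and \ref{sec_p3}.

\subsection{The restricted problem}\label{sec_restricted}

Let $0<\mu<1$. In rotating coordinates we place the primaries, of masses $1-\mu$ and $\mu$, at $(0,0)$ and $(1,0)$. Let $r_1$ and $r_2$ be the distances from $(x,y)$ to these points. The equations of motion are
\begin{equation}\label{eq_motion}
\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,
\end{equation}
where
$$\Omega=(1-\mu)f(r_1)+\mu f(r_2),\qquad f(r)=\frac{r^2}{2}+\frac1r .$$
The function $f$ is convex. It decreases on $(0,1]$ and increases on $[1,\infty)$. The Jacobi constant $C=2\Omega-\dot x^2-\dot y^2$ is a first integral. Its level $M_C$ projects onto \emph{Hill's region} $\{2\Omega\geq C\}$.

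We recall some standard facts, see \cite{FvK}. The critical points of $\Omega$ are the Lagrange points. Three of them lie on the $x$-axis: $L_1$ in $\{0<x<1\}$, $L_2$ in $\{x>1\}$ and $L_3$ in $\{x<0\}$. The other two, $L_4$ and $L_5$, are given by $r_1=r_2=1$. The values $C_j=2\Omega(L_j)$ satisfy $C_1>C_2,C_3>C_4=C_5=3$. If
\begin{equation}\label{eq_barbell}
\max\{C_2,C_3\}<C<C_1,
\end{equation}
then the component of Hill's region containing $L_1$ is bounded and surrounds both primaries. It is called the \emph{barbell}. The only singularities of \eqref{eq_motion} are collisions. By Levi-Civita's regularization, the collision orbits form a set of measure zero in $M_C$.

Consider the lens
$$\Lambda=\{r_1<1,\ r_2<1\}\subset\{0<x<1\}.$$
Its boundary consists of the corners $L_4,L_5$ and the open arcs
$$\ell_1=\{r_2=1,\ r_1<1\},\qquad \ell_2=\{r_1=1,\ r_2<1\}.$$
The arc $\ell_i$ passes through the $i$-th primary. We shall see in Proposition \ref{prop2} that the zeros of $\Omega_x$ in $\Lambda$ form a graph $\Gamma=\{x=\xi(y)\}$ from $L_5$ through $L_1$ to $L_4$. For $3<C<C_1$, its part in Hill's region is an arc $\{|y|\leq y_C\}$ with $y_C>0$.

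\subsection{Flux}\label{sec_flux}

Let $\theta$ be the argument of the velocity $(\dot x,\dot y)$. The vector field $X$ of \eqref{eq_motion} preserves the Liouville volume form of $M_C$, which is $\vol=dx\wedge dy\wedge d\theta$ where the velocity does not vanish. The \emph{flux} of a family of orbit segments is the integral of $|i_X\vol|$ over a transverse set which meets each segment once. In other words, it is the symplectic area of such a set. For $3<C<C_1$ we define
\begin{equation}\label{eq_Phi}
\Phi_C=\frac{\pi}{\sqrt{C_1-C}+2y_C}\int_0^{y_C}\big(2\Omega(\xi(y),y)-C\big)\,dy>0 .
\end{equation}

\subsection{Main statement}\label{sec_main}

\begin{theo}\label{main1}
Let $0<\mu<1$ and let $C$ satisfy \eqref{eq_barbell}. Then there are collision-free solutions $(x,y):[0,T]\to\R^2$ in the barbell, with Jacobi constant $C$, such that
$$x(0)=0,\qquad x(T)=1,\qquad 0<x(t)<1\quad\mbox{for all } t\in(0,T).$$
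Their flux is at least $\Phi_C$, and one of them has $T\leq 2\pi/\Phi_C$. The same holds in the opposite direction. Almost every one of these solutions goes back and forth between the lines $\{x=0\}$ and $\{x=1\}$ infinitely many times, both in the future and in the past.
\end{theo}

The two lines pass through the primaries. Thus the solutions cross every vertical strip between the primaries, and the answer to Moeckel's question does not depend on which such strip is taken as the neck.

For smaller values of $C$ the barbell opens to the outside, but the neck at $L_1$ survives until the forbidden region disappears at $C=3$. The next theorem covers this whole range.

\begin{theo}\label{main2}
Let $0<\mu<1$ and $3<C<C_1$. Then there are collision-free solutions with Jacobi constant $C$ which start on $\ell_1$, end on $\ell_2$, and stay in $\Lambda$ in between. Their flux is at least $\Phi_C$. The same holds in the opposite direction.
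\end{theo}

\begin{remark}
Let $\kappa=-\Omega_{yy}(L_1)>0$. As $C\to C_1^-$, we have
$$\Phi_C\sim\frac{2\pi}{3(2+\sqrt\kappa)}\,(C_1-C).$$
In this limit the flux through the neck is the action of the Lyapunov orbit, which is also asymptotically linear in $C_1-C$. So the lower bound has the correct order.
\end{remark}

\subsection{Three positive masses}\label{sec_three}

Let $q_1,q_2,q_3\in\C$ be the positions of three bodies with masses $m_1,m_2,m_3>0$ and center of mass at the origin. We write
$$r_{ij}=|q_i-q_j|,\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad I=\sum_i m_i|q_i|^2 .$$
Fix the energy $-E<0$ and the angular momentum $J\neq0$. The function $\nu=U^2I$ depends only on the shape of the triangle, and a shape is accessible if and only if $\nu\geq 2EJ^2$. The critical points of $\nu$ are the five central configurations. The two equilateral ones give the minimum $\nu_L$. Let $\nu_3>\nu_L$ be the value at the collinear one with the third body in the middle.

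For large $2EJ^2$ the accessible shapes are disconnected, and a binary cannot change partners. This is Hill stability, see \cite{MB}. We show that, once the neck opens, there are solutions which carry the lightest body from one partner to the other.

\begin{theo}\label{main3}
Assume that $m_3<\min\{m_1,m_2\}$ or that $m_1=m_2=m_3$. Let $\nu_L<2EJ^2<\nu_3$. Then for all $\delta>0$ sufficiently small there are collision-free solutions of the planar three-body problem on an interval $[0,T]$, with energy $-E$ and angular momentum $J$, such that
$$\frac{r_{23}}{r_{12}}(0)=1-\delta,\qquad \frac{r_{13}}{r_{12}}(T)=1-\delta,\qquad \max\Big\{\frac{r_{13}}{r_{12}},\frac{r_{23}}{r_{12}}\Big\}<1-\delta\ \mbox{ on }(0,T).$$
They fill a set of positive measure in the common level of energy and angular momentum. If $2EJ^2>\nu_3$ and $\delta$ is small, then there is no such solution.
\end{theo}

\subsection{An open question}

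The solutions in Theorem \ref{main3} are controlled only on a finite time interval. Marchal \cite[Problem 1]{AIM} asked how close to the threshold of Hill stability one can find \emph{exchange orbits}. These come from infinity with one binary and leave to infinity with another. Our argument does not decide this, because the function that we use ceases to be monotone once the solution has crossed the neck.

\section{Proof of the main statement}\label{sec_proof}

The proof has two steps. The first is a count of areas which holds for any volume-preserving flow. The second shows that the derivative of a suitable momentum changes sign only once across the neck. We start with the abstract setting for the first step.

\begin{definition}\label{def_neck}
A neck consists of a manifold $N$ without boundary, a volume form $\vol$ of finite total volume, a smooth vector field $X$ preserving $\vol$, and a smooth function $F:N\to\R$. We require that $0$ is a regular value of $G:=X\cdot F$ and that $\Sigma:=G^{-1}(0)$ is compact. The vector field need not be complete.

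A transit orbit is an orbit whose maximal interval of existence in $N$ is bounded, and along which $G$ has opposite signs near the two ends of this interval.
\end{definition}

Let $\sigma$ be the signed measure on $\Sigma$ given by $i_X\vol$, taken positive where $X\cdot G>0$. In Section \ref{sec_p1} we prove the following proposition.

\begin{prop}\label{prop1}
Assume that a neck satisfies
$$\int_\Sigma\sigma=0\qquad\mbox{and}\qquad \Pi:=\int_\Sigma F\,\sigma>0 .$$
Then the transit orbits from $\{G<0\}$ to $\{G>0\}$ and those in the opposite direction have the same flux $\Phi$, and
$$\Phi\geq\frac{\Pi}{\max_\Sigma F-\min_\Sigma F}>0 .$$
Their mean duration is at most $\vol(N)/(2\Phi)$.
\end{prop}

In the restricted problem we take $F=\dot x-2y$. By \eqref{eq_motion} we have $G=\Omega_x$, and
\begin{align}
\Omega_x&=\mu(1-x)(r_2^{-3}-1)-(1-\mu)\,x\,(r_1^{-3}-1),\label{eq_Ox}\\
\Omega_y&=-y\big[(1-\mu)(r_1^{-3}-1)+\mu(r_2^{-3}-1)\big].\label{eq_Oy}
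\end{align}
In Section \ref{sec_p2} we prove the following proposition.

\begin{prop}\label{prop2}
The zeros of $\Omega_x$ in $\Lambda$ form the graph $\Gamma=\{x=\xi(y),\ |y|<\sqrt3/2\}$ of a smooth even function, and $\Omega_{xx}>0$ on $\Gamma$. Along $\Gamma$, the function $2\Omega$ decreases strictly from $C_1$ to $3$ as $|y|$ increases.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We first choose an open set $\D\subset\{0<x<1,\ |y|<1\}$ and two disjoint walls $W_1,W_2\subset\partial\D$ with the following properties.
\begin{itemize}
\item[(a)] The zeros of $\Omega_x$ in $\D$ are the points of $\Gamma$.
\item[(b)] Every point of $\partial\D$ in Hill's region lies in $W_1\cup W_2$.
\item[(c)] Away from the primaries, $\Omega_x<0$ on $W_1$ and $\Omega_x>0$ on $W_2$.
\end{itemize}

For Theorem \ref{main2} we take $\D=\Lambda$ and $W_i=\ell_i$. Then (a) holds by definition, (b) holds because $2\Omega=3<C$ at the corners, and (c) follows from \eqref{eq_Ox}.

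For Theorem \ref{main1}, write $L_3=(-\rho_1,0)$ and $L_2=(1+\rho_2,0)$. The function $\Omega(\cdot,0)$ is convex on $(1,\infty)$, and $\Omega_x(2,0)=(1-\mu)f'(2)>0$. Hence $\rho_2<1$, and likewise $\rho_1<1$. We take
$$\D=\big(\Lambda\cup\{r_1<\rho_1\}\cup\{r_2<\rho_2\}\big)\cap\{0<x<1\},$$
with $W_1=\partial\D\cap\{x=0\}$ and $W_2=\partial\D\cap\{x=1\}$.

At a point of $\D\setminus\Lambda$ we have $r_1<1\leq r_2$ or $r_2<1\leq r_1$. In both cases $\Omega_x\neq0$ by \eqref{eq_Ox}, which gives (a). The same formula gives (c).

To check (b), take a point of $\partial\D$ with $0<x<1$. It is not in $\Lambda$, so by symmetry we may assume that $r_2\geq1$. It is also not in $\{r_1<\rho_1\}$, and it lies in the closure of this disk or of $\Lambda$. It follows that $\rho_1\leq r_1\leq1\leq r_2\leq 1+\rho_1$. Therefore
$$2\Omega\leq 2(1-\mu)f(\rho_1)+2\mu f(1+\rho_1)=C_3<C,$$
and the point is outside Hill's region.

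From now on the two cases are treated together. Let $N$ be the part of $M_C$ over $\D$. By (a) and \eqref{eq_Oy}, the only critical point of $\Omega$ in $\D$ is $L_1$. Since $C\neq C_1$, the set $N$ is a manifold. Its volume is at most $2\pi\cdot{\rm area}(\D)\leq4\pi$.

The set $\Sigma=\{G=0\}$ lies over the compact arc $\Gamma\cap\{|y|\leq y_C\}$, so it is compact. Along $\Sigma$ the vector $\partial_x$ is tangent to $M_C$, and $\partial_xG=\Omega_{xx}>0$. Thus $0$ is a regular value of $G$, and we have a neck.

We use $(y,\theta)$ as coordinates on $\Sigma$ and write $v=\sqrt{2\Omega(\xi(y),y)-C}$ for the speed. Then
$$\sigma=v\,(\cos\theta-\xi'(y)\sin\theta)\,dy\,d\theta,\qquad F=v\cos\theta-2y .$$
Integrating in $\theta$, we obtain
$$\int_\Sigma\sigma=0,\qquad \Pi=\pi\int_{-y_C}^{y_C}v^2\,dy>0 .$$
Observe that the Coriolis term $-2y$ does not contribute to $\Pi$. By Proposition \ref{prop2}, $|F|\leq\sqrt{C_1-C}+2y_C$ on $\Sigma$. So Proposition \ref{prop1} gives $\Phi\geq\Phi_C$.

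The collision orbits form an invariant set of measure zero, so they have zero flux and we discard them. Any other transit orbit reaches $\partial\D$ at both ends of its interval of existence in $N$. By (b) and (c), one end lies on $W_1$ and the other on $W_2$. This proves Theorem \ref{main2}.

In the case of Theorem \ref{main1}, a transit orbit meets the arc $\Gamma\cap\{|y|\leq y_C\}$, which contains $L_1$. Hence it lies in the barbell. The mean duration is at most $2\pi/\Phi_C$, and the symmetry $(x,y,t)\mapsto(x,-y,-t)$ interchanges the two directions. This gives the bound on $T$ in each direction. Finally, the part of $M_C$ over the barbell is invariant and has finite volume, and the transit segments fill a subset of positive volume. The last assertion follows from Poincar\'e's recurrence theorem.
\end{proof}

We turn to three positive masses. Let $\langle\cdot,\cdot\rangle$ be the mass inner product on the space of centered configurations. Set $\eps_1=m_3/m_1$ and $\eps_2=m_3/m_2$, and consider the linear vector field
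$$e(q)=\big(\eps_1(q_3-q_2),\ \eps_2(q_1-q_3),\ q_2-q_1\big).$$
It generates the kinematic rotations of Smith \cite{Smi}. It preserves the center of mass, commutes with multiplication by $i$, and is skew-symmetric for $\langle\cdot,\cdot\rangle$. We also write $e$ for the derivative along this field. By skew-symmetry, the function
\begin{equation}\label{eq_F3}
F=\frac{1}{m_3}\langle\dot q,e(q)\rangle\qquad\mbox{has time derivative}\qquad G=\frac{1}{m_3}\,eU .
\end{equation}

We describe shapes by $\zeta=(q_3-q_1)/(q_2-q_1)\in\C=\R^2$, so that $|\zeta|=r_{13}/r_{12}$ and $|\zeta-1|=r_{23}/r_{12}$. The lens $\Lambda$ and the arcs $\ell_1,\ell_2$ are now sets of shapes. The function $G$ is homogeneous and invariant under rotations, so its sign depends only on $\zeta$. In Section \ref{sec_p3} we prove the following proposition.

\begin{prop}\label{prop3}
Let the masses be as in Theorem \ref{main3}.
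\begin{itemize}
\item[i)] If $\zeta\in\Lambda$ and $G=0$, then $eG>0$.
\item[ii)] Each point of $\ell_1$ has a neighborhood whose intersection with $\Lambda$ lies in $\{G<0\}$. The same holds for $\ell_2$ and $\{G>0\}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main3}]
Assume that $2EJ^2>\nu_L$. Let $\A$ be the set of shapes in the closure of $\Lambda$ with $\nu\geq2EJ^2$, where $\nu=\infty$ at collisions. This set is compact and misses the corners. By Proposition \ref{prop3}-ii), for all small $\delta>0$ we have on $\A\cap\Lambda$
\begin{equation}\label{eq_signs}
|\zeta-1|\geq1-\delta\ \Rightarrow\ G<0,\qquad |\zeta|\geq1-\delta\ \Rightarrow\ G>0 .
\end{equation}

Now let $2EJ^2<\nu_3$. Let $N$ be the part of the level of energy and angular momentum over
$$\Lambda_\delta=\{|\zeta|<1-\delta,\ |\zeta-1|<1-\delta\}.$$
The two integrals fail to be independent only at relative equilibria. There the shape is a central configuration with $\nu=2EJ^2$. The only central configuration in $\Lambda$ has $\nu=\nu_3$. Hence $N$ is a manifold, and the flow preserves its Liouville volume form.

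Over a configuration $q$, the admissible velocities are
\begin{equation}\label{eq_fiber}
\dot q=\frac JI\,iq+\eta,\qquad \eta\perp iq,\qquad |\eta|^2=\varrho(q)^2:=2(U-E)-\frac{J^2}{I}.
\end{equation}
The closure of $\Lambda_\delta$ contains no collision, so $\nu$ is bounded there. The inequality $\varrho^2\geq0$ gives $J^2/(2\sqrt\nu)\leq\sqrt I\leq\sqrt\nu/E$. Thus $N$ has compact closure in the collision-free phase space, and it has finite volume. By \eqref{eq_signs}, the set $\Sigma=\{G=0\}\cap N$ is compact.

Let the flow of $e$ act on both positions and velocities. It preserves the kinetic energy and the angular momentum, and $eU=0$ on $\Sigma$. So its generator is tangent to $N$ along $\Sigma$. By Proposition \ref{prop3}-i), $0$ is a regular value of $G$ on $N$, and we have a neck.

Let $n=\nabla G/|\nabla G|$ be the unit normal to $\{G=0\}$ in configuration space. Then $n\perp iq$ and $\langle e,n\rangle>0$. Rotations of $\eta$ in the $3$-plane $(iq)^\perp$ preserve the energy, the angular momentum and the phase space volume. Hence the Liouville measure is uniform on each $2$-sphere \eqref{eq_fiber}, and $\sigma$ has density $\langle\dot q,n\rangle=\langle\eta,n\rangle$ there, up to a positive factor depending on $q$. The averages over such a sphere are
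$$\overline{\langle\eta,n\rangle}=0,\qquad \overline{F\,\langle\eta,n\rangle}=\frac{\varrho^2}{3m_3}\,\langle e,n\rangle\geq0 .$$
The collinear central configuration in $\Lambda$ satisfies $G=0$, since $\nabla U$ is parallel to $q$ there. It has $\varrho>0$ at a suitable scale, because $\nu_3>2EJ^2$. By \eqref{eq_signs} it lies in $\Lambda_\delta$. We conclude that $\int_\Sigma\sigma=0$ and $\Pi>0$.

By Proposition \ref{prop1}, the transit orbits from $\{G<0\}$ to $\{G>0\}$ have positive flux. Their endpoints lie over $\partial\Lambda_\delta$. By \eqref{eq_signs}, they start with $|\zeta-1|=1-\delta$ and end with $|\zeta|=1-\delta$. These are the desired solutions.

Finally let $2EJ^2>\nu_3$. By Proposition \ref{prop3}, the zeros of $G$ in $\Lambda$ form a curve which is transverse to $e$, and the union of this curve with the two corners is compact. The maximum of $\nu$ on this union is not at a corner, so it is attained on the curve. There $e\nu=0$ as well, so the maximum point is a central configuration and the maximum is $\nu_3$. Hence the curve is not accessible. By \eqref{eq_signs}, a solution as in the statement would have to cross it.
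\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec_p1}

Let $\varphi^t$ be the local flow of $X$ and let $m=|\sigma|$, which is a finite measure. Define
$$\Sigma^\pm=\{z\in\Sigma:\ \pm X\cdot G(z)>0\}.$$
These sets play the role of the hemispheres in \cite{dPS}. Their common boundary need not be invariant, so an orbit may cross $\Sigma$ many times while it is in the neck. We first discard three families of orbits which meet $\Sigma$ in $m$-null sets.

The map $\psi(t,z)=\varphi^t(z)$ is defined on an open subset of $\R\times\Sigma$. It pulls the volume back to $dt\otimes m$, and its critical points are those with $z\notin\Sigma^+\cup\Sigma^-$. By Sard's theorem, the orbits which are somewhere tangent to $\Sigma$ fill a set of volume zero. This set is invariant, so its intersection with $\Sigma$ is $m$-null. We discard these orbits.

The remaining orbits meet $\Sigma$ at isolated times. Let $P$ be the map which sends a crossing to the next one, whenever there is one. It is injective, preserves $m$, and interchanges $\Sigma^+$ and $\Sigma^-$.

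Let $S\subset\Sigma$ be the set of points whose orbit exists for all positive times and never returns to $\Sigma$. The map $\psi$ is injective on $(0,\infty)\times S$. Since $N$ has finite volume, $m(S)=0$. The same holds for negative times. We discard the orbits through these two sets.

Let $S'\subset\Sigma$ be the set of first crossings of orbits which cross infinitely many times. The sets $P^j(S')$, $j\geq0$, are disjoint and have the same measure. Hence $m(S')=0$. The same holds for last crossings, and we discard these orbits as well.

Up to a null set, we are left with a disjoint union
$$\Sigma=Z\ \cup\ \bigcup_{k\geq1}\ \bigcup_{j=0}^{k-1}P^j(B_k).$$
Here $Z$ is the set on which $P^j$ is defined for all $j\in\Z$, and $B_k$ is the set of first crossings of the orbits with exactly $k$ crossings. The orbits through $B_k$ have bounded intervals of existence. Since $G$ changes sign at each crossing, they are transit orbits if and only if $k$ is odd. Define
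$$T^\pm=\Sigma^\pm\cap\bigcup_{k\ {\rm odd}}B_k .$$
Then $m(T^+)$ is the flux of the transit orbits from $\{G<0\}$ to $\{G>0\}$, and $m(T^-)$ is the flux in the opposite direction.

Let $g=\pm F$ on $\Sigma^\pm$, so that $\Pi=\int_\Sigma g\,dm$. We claim that
\begin{equation}\label{eq_pair}
g(z)+g(Pz)\leq0\quad\mbox{whenever $Pz$ is defined.}
\end{equation}
If $z\in\Sigma^+$, then the orbit lies in $\{G>0\}$ between $z$ and $Pz$. So $F$ increases, and $g(z)+g(Pz)=F(z)-F(Pz)\leq0$. If $z\in\Sigma^-$, then $F$ decreases, and $g(z)+g(Pz)=F(Pz)-F(z)\leq0$. This proves \eqref{eq_pair}.

Since $P$ preserves $Z$ and $m$, we get
$$2\int_Zg\,dm=\int_Z(g+g\circ P)\,dm\leq0 .$$
On $B_k$ we group consecutive crossings in pairs, leaving out the first one if $k$ is odd. By \eqref{eq_pair}, the sum $\sum_{j=0}^{k-1}g\circ P^j$ is at most $0$ for even $k$, and at most $g$ for odd $k$. Adding up, we obtain
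\begin{equation}\label{eq_count}
\Pi\leq\int_{T^+}F\,dm-\int_{T^-}F\,dm .
\end{equation}
If $F$ is replaced with the constant $1$, then \eqref{eq_pair} is an equality, and the same computation gives
$$0=\int_\Sigma\sigma=m(T^+)-m(T^-).$$
So the two fluxes have a common value $\Phi$. Now \eqref{eq_count} gives $\Pi\leq\Phi\,(\max_\Sigma F-\min_\Sigma F)$.

The orbits through distinct points of $T^+\cup T^-$ are disjoint. Therefore the integral of their duration over $T^+\cup T^-$ is at most $\vol(N)$. This completes the proof of Proposition \ref{prop1}. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec_p2}

In $\Lambda$ we have $0<x<1$, and \eqref{eq_Ox} can be written as
\begin{equation}\label{eq_quot}
\frac{\Omega_x}{x(1-x)}=\mu\,\frac{r_2^{-3}-1}{x}-(1-\mu)\,\frac{r_1^{-3}-1}{1-x}.
\end{equation}
We show that the right-hand side has positive derivative in $x$. Let $\alpha=r_1^2$ and $\beta=r_2^2$, both in $(0,1)$. Then
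$$4x(1-x)=(\alpha+1-\beta)(\beta+1-\alpha).$$
The last expression is concave in $\alpha$. Its values at $\alpha=0$ and $\alpha=1$ are $(1+\beta)(1-\beta)$ and $\beta(2-\beta)$, and both are at least $2\beta(1-\beta)$. Hence $2x(1-x)\geq\beta(1-\beta)$. Using also $1-\beta^{3/2}<\frac32(1-\beta)$, we get
$$\partial_x\log(r_2^{-3}-1)=\frac{3(1-x)}{\beta(1-\beta^{3/2})}>\frac{2(1-x)}{\beta(1-\beta)}\geq\frac1x .$$
So $(r_2^{-3}-1)/x$ has positive derivative in $x$. By the symmetry $x\mapsto1-x$, the function $(r_1^{-3}-1)/(1-x)$ has negative derivative. This proves the claim.

For each $|y|<\sqrt3/2$, the horizontal segment of $\Lambda$ at height $y$ runs from $\ell_1$ to $\ell_2$. The function \eqref{eq_quot} is negative near its left end and positive near its right end. Thus it has exactly one zero $\xi(y)$, and $\Omega_{xx}>0$ there. The function $\xi$ is even, and it is smooth by the implicit function theorem.

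The graph $\Gamma$ passes through $L_1$ at $y=0$ and tends to the corners as $|y|\to\sqrt3/2$. Along it we have $\frac{d}{dy}\Omega(\xi(y),y)=\Omega_y$. By \eqref{eq_Oy}, this has the sign of $-y$. The proof of Proposition \ref{prop2} is complete. \qed

\section{Proof of Proposition \ref{prop3}}\label{sec_p3}

We have $0<\eps_1,\eps_2\leq1$. Let $\alpha=r_{13}^2$, $\beta=r_{23}^2$, $\gamma=r_{12}^2$ and $p_i=1+\eps_i$. Define $u$, $w$ and $k$ by
\begin{equation}\label{eq_uw}
\begin{aligned}
2u&=(1-\eps_1)\alpha+p_1(\gamma-\beta),\\
2w&=(1-\eps_2)\beta+p_2(\gamma-\alpha),\\
k&=\eps_1w-\eps_2u .
\end{aligned}
\end{equation}
Over $\Lambda$, both $u$ and $w$ are positive. The definition of $e$ and the law of cosines give
$$e\alpha=2u,\qquad e\beta=-2w,\qquad e\gamma=2k .$$
With $d=1-\eps_1-\eps_2-\eps_1\eps_2$, it follows that
\begin{equation}\label{eq_eu}
eu=p_1^2w+du,\qquad ew=-p_2^2u-dw .
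\end{equation}
Since $m_1m_2k=m_3(m_2w-m_1u)$, the function $G$ in \eqref{eq_F3} is
\begin{equation}\label{eq_G3}
G=m_2\,w\,(\beta^{-3/2}-\gamma^{-3/2})-m_1\,u\,(\alpha^{-3/2}-\gamma^{-3/2}).
\end{equation}
By homogeneity it is enough to work at points where $\gamma=1$. There we write $A=\alpha^{-3/2}-1$ and $B=\beta^{-3/2}-1$, which are positive over $\Lambda$.

\medskip
\noindent{\it Proof of} i). At a zero of $G$ we have $m_2wB=m_1uA=:R>0$, and hence
\begin{equation}\label{eq_zero}
\eps_1wB=\eps_2uA .
\end{equation}
Interchanging the first two bodies changes the signs of both $e$ and $G$. So we may assume that $A\geq B$. Then \eqref{eq_zero} gives $\eps_1w\geq\eps_2u$. Since $p_1\geq2\eps_1$, we get
\begin{equation}\label{eq_order}
p_1w\geq2\eps_2u .
\end{equation}
Differentiating \eqref{eq_G3} and using \eqref{eq_eu}, we find
$$\frac{eG}{R}=\frac{3w}{\beta(1-\beta^{3/2})}+\frac{3u}{\alpha(1-\alpha^{3/2})}+3k\Big(\frac1B-\frac1A\Big)-p_1^2\frac wu-p_2^2\frac uw-2d .$$
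By \eqref{eq_zero},
$$k\Big(\frac1B-\frac1A\Big)=\frac{\eps_1w}{B}+\frac{\eps_2u}{A}-\frac{2\eps_2u}{B}.$$
Therefore $eG/R=wQ_1+uQ_2+Q_3$, where
\begin{gather*}
Q_1=\frac{3}{\beta(1-\beta^{3/2})}+\frac{3\eps_1}{B}-\frac{p_1^2}{u},\qquad
Q_2=\frac{3}{\alpha(1-\alpha^{3/2})}+\frac{3\eps_2}{A}-\frac{p_2^2}{w},\\
Q_3=-\frac{6\eps_2u}{B}-2d .
\end{gather*}

We estimate these three terms. For $0<r<1$ we have
$$\frac{3}{1-r^3}-\frac{2}{1-r^2}=\frac{1+2r}{(1+r)(1+r+r^2)}\geq\frac12 ,$$
the inequality being equivalent to $(1-r)(1+3r+r^2)\geq0$. Taking $r^2=\beta$, we obtain
$$\frac{3}{\beta(1-\beta^{3/2})}\geq\frac{2}{1-\beta}+\frac{5}{2\beta},\qquad
\frac3B=\frac{3}{1-\beta^{3/2}}-3\geq\frac{2}{1-\beta}-\frac52 .$$
Together with \eqref{eq_uw}, this gives
$$Q_1\geq\frac{2p_1}{1-\beta}-\frac{p_1^2}{u}+\frac52\Big(\frac1\beta-\eps_1\Big)
=\frac{p_1(1-\eps_1)\alpha}{u(1-\beta)}+\frac52\Big(\frac1\beta-\eps_1\Big).$$
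The same estimate applies to $Q_2$. Dropping its first term, which is non-negative, we get
$$Q_2\geq\frac52\Big(\frac1\alpha-\eps_2\Big).$$
By convexity, $B\geq\frac32(1-\beta)/\beta$. Using \eqref{eq_uw} and $d=1-\eps_1-\eps_2p_1$, we get
$$Q_3\geq-\frac{2\eps_2\beta(1-\eps_1)\alpha}{1-\beta}-2\eps_2\beta p_1-2d
\geq-\frac{2\eps_2\beta(1-\eps_1)\alpha}{1-\beta}-2(1-\eps_1).$$

We now add the three estimates. By \eqref{eq_order}, the two terms with denominator $1-\beta$ contribute
$$\frac{(1-\eps_1)\alpha}{1-\beta}\Big(p_1\frac wu-2\eps_2\beta\Big)\geq2(1-\eps_1)\,\eps_2\alpha .$$
For the other terms, \eqref{eq_uw} gives
\begin{align*}
w\Big(\frac1\beta-\eps_1\Big)&\geq(1-\eps_1)\frac w\beta\geq\frac{1-\eps_1}{2}\,(2-\alpha-\eps_2\alpha),\\
u\Big(\frac1\alpha-\eps_2\Big)&=\frac u\alpha\,(1-\eps_2\alpha)>\frac{1-\eps_1}{2}\,(1-\eps_2\alpha).
\end{align*}
We conclude that
$$\frac{eG}{R}>(1-\eps_1)\Big[2\eps_2\alpha+\frac54(3-\alpha-2\eps_2\alpha)-2\Big]
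=\frac{1-\eps_1}{4}\,\big(7-5\alpha-2\eps_2\alpha\big)\geq0 .$$
This proves i).

\medskip
\noindent{\it Proof of} ii). By symmetry it is enough to consider $\ell_1=\{\beta=1,\ \alpha<1\}$.

Assume first that $m_3<\min\{m_1,m_2\}$. At a point of $\ell_1$ with $\alpha>0$ we have $B=0$ and $2u=(1-\eps_1)\alpha>0$, so $G=-m_1uA<0$. As $\zeta\in\Lambda$ tends to the collision $\alpha=0$, we have $2u\geq1-\beta$, the quotient $wB/(1-\beta)$ stays bounded, and $A\to\infty$. Hence $G<0$ near this point as well.

If the three masses are equal, then $u=1-\beta$ and $w=1-\alpha$. In $\Lambda$ we get
$$G=m_1(1-\alpha)(1-\beta)\Big(\frac{\beta^{-3/2}-1}{1-\beta}-\frac{\alpha^{-3/2}-1}{1-\alpha}\Big).$$
By convexity, $(t^{-3/2}-1)/(1-t)$ is strictly decreasing on $(0,1)$. So $G$ has the sign of $\alpha-\beta$, which is negative near every point of $\ell_1$. This completes the proof of Proposition \ref{prop3}. \qed

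\begin{thebibliography}{99}

\bibitem{AIM} K.-C. Chen (notes). {\it Open problems.} Workshop on Variational Methods in Celestial Mechanics, American Institute of Mathematics (2003), \texttt{aimath.org/WWN/varcelest}.

\bibitem{BT} J. Binney and S. Tremaine. {\it Galactic dynamics.} Second edition, Princeton University Press (2008).

\bibitem{Bir} G. D. Birkhoff. {\it The restricted problem of three bodies.} Rend. Circ. Mat. Palermo {\bf 39} (1915), 265--334.

\bibitem{Con} C. Conley. {\it Low energy transit orbits in the restricted three-body problem.} SIAM J. Appl. Math. {\bf 16} (1968), 732--746.

\bibitem{dPS} N. V. de Paulo and P. A. S. Salom\~ao. {\it Systems of transversal sections near critical energy levels of Hamiltonian systems in $\R^4$.} Mem. Amer. Math. Soc. {\bf 252} (2018), arXiv:1310.8464.

\bibitem{FvK} U. Frauenfelder and O. van Koert. {\it The restricted three-body problem and holomorphic curves.} Birkh\"auser (2018).

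\bibitem{KS} T. Kurokawa and M. Shibayama. {\it Existence of transit orbits in the planar restricted 3-body problem via variational methods.} Discrete Contin. Dyn. Syst. (2025).

\bibitem{LS1} L. Liu and P. A. S. Salom\~ao. {\it Finite energy foliations and global dynamics in the restricted three-body problem.} Preprint arXiv:2506.17867 (2025).

\bibitem{LS2} L. Liu and P. A. S. Salom\~ao. {\it The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem.} Preprint arXiv:2611.09034 (2026).

\bibitem{Mac} R. S. MacKay. {\it Flux over a saddle.} Phys. Lett. A {\bf 145} (1990), 425--427.

\bibitem{MB} C. Marchal and G. Bozis. {\it Hill stability and distance curves for the general three-body problem.} Celestial Mech. {\bf 26} (1982), 311--333.

\bibitem{McG} R. McGehee. {\it Some homoclinic orbits for the restricted three-body problem.} Ph.D. thesis, University of Wisconsin--Madison (1969).

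\bibitem{Moe} R. Moeckel. {\it A variational proof of existence of transit orbits in the restricted three-body problem.} Dyn. Syst. {\bf 20} (2005), 45--58.

\bibitem{Smi} F. T. Smith. {\it Generalized angular momentum in many-body collisions.} Phys. Rev. {\bf 120} (1960), 1058--1069.

\end{thebibliography}

\end{document}
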